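\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\title{Liftable and non-liftable branched covers over the two-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Kolay's paper \emph{Lifting branched covers to braided embeddings} asserts that every branched cover over the two-sphere lifts to a locally flat piecewise linear braided embedding, and decides liftability for simple covers and a family of cyclic covers in the smooth category. We show that the piecewise linear assertion is false: it fails for the quotient of the hexagonal torus by its $m$-torsion translations and a rotation of order three, for all large $m$. We also give short proofs of the smooth assertions, and of the corrected statement that every permutation system lifts to braids with trivial product whose closures are unlinks in the three-sphere.
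\end{abstract}

\section{Introduction}

A closed braid is a covering of the circle which has been pulled apart inside a solid torus, and every finite covering of the circle arises in this way. One dimension higher, closed braids are replaced by the braided surfaces of Rudolph, Viro and Kamada (see \cite{Ka}), and coverings by branched coverings. This paper is about which branched coverings arise.

\subsection{Braided embeddings}
Let $p:M\rightarrow N$ be a branched cover of closed oriented surfaces. We say that $p$ \emph{lifts to a braided embedding} if there is a map $s:M\rightarrow D^2$ for which $(p,s):M\rightarrow N\times D^2$ is an embedding. As in \cite[Sections 5.1 and 7.6]{Ko} and \cite{FP}, piecewise linear braided embeddings are required to be locally flat.

\begin{question}\label{Q}
Does every branched cover over $S^2$ lift to a braided embedding?
\end{question}

Hansen \cite{Ha} showed that an unbranched cover lifts exactly when its monodromy factors through the braid group, and Petersen \cite{Pe} found lifts for solvable covers of orientable surfaces. Carter and Kamada \cite{CK} lifted all simple branched covers over $S^2$, using the classification of L\"uroth and Clebsch. Funar and Pagotto \cite{FP} lifted all branched covers whose base has large genus compared with the degree and the number of branch points.

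Kolay's main theorem \cite[Theorem 1.3.4]{Ko} has two parts. The first answers Question~\ref{Q} affirmatively in the piecewise linear category, and is used there to deduce the same answer over all closed orientable surfaces \cite[Theorem 1.3.5]{Ko}. The second treats simple and cyclic covers in the smooth category.

\subsection{Main results}
Our aim was a simpler proof of this theorem. We cannot give one at full strength, because the first part is false. Let $\omega=\exp(2\pi i/3)$, let $E=\mathbb{C}/\mathbb{Z}[\omega]$, and let $G_m$ be the group of maps $x\mapsto\omega^jx+u$ of $E$ with $mu=0$. The quotient map
$$p_m:E\longrightarrow E/G_m\cong S^2$$
is a branched cover of degree $3m^2$ with three branch points.

\begin{thm}\label{thmA}
For all sufficiently large $m$, the branched cover $p_m$ does not lift to a locally flat piecewise linear braided embedding in $S^2\times D^2$.
\end{thm}

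To lift a branched cover one needs braids around the branch points whose closures are unlinks in $S^3$ and are also completely split \emph{in the solid torus}. The argument in \cite[Section 7.4]{Ko} checks only the first condition; see Example~\ref{gap}. What that argument does address is the following statement, which we prove in under a page.

\begin{thm}\label{thmB}
Let $\rho_1,\dots,\rho_l\in S_n$ have trivial product. They lift to braids $\alpha_1,\dots,\alpha_l\in B_n$ with trivial product such that each $\alpha_i$ closes to an unlink in $S^3$, and $\alpha_i$ is conjugate to $\sigma_1^{\pm1}$ whenever $\rho_i$ is a transposition.

Consequently an $n$-fold branched cover over $S^2$ lifts to a piecewise linear braided embedding if the monodromy around each branch point is a transposition or an $n$-cycle.
\end{thm}

The smooth part of Kolay's theorem is true, and follows quickly. The cyclic covers in it are those of \cite[Section 7.5]{Ko}.

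\begin{thm}\label{thmC}
Every simple branched cover over $S^2$ lifts to a smooth braided embedding. For $n\geq2$, the $n$-fold cyclic cover with $n$ branch points, all having the same $n$-cycle as monodromy, lifts to a smooth braided embedding if and only if $n$ is even.
\end{thm}

The idea for Theorem~\ref{thmA} is as follows. A lift assigns winding numbers to each rotation in $G_m$, and we treat these as a color on its center. Local flatness leaves a bounded number of colors, so by Gallai's theorem some regular hexagon has the same color as its center. Summing Arnold's identity \cite{Ar} for logarithmic forms around the hexagon shows that this is impossible. We know of no earlier counterexample. Looking for obstructions beyond linking numbers was proposed by Melikhov \cite{Me2}, in the setting of generic maps.

For Theorem~\ref{thmB} we keep from \cite{Ko} the induction on the number of sheets and the use of Markov moves. We replace the reduction by Hurwitz moves with Lemma~\ref{step}, which merges or splits cycles one band at a time. That operation is familiar from the band generators of Birman, Ko and Lee \cite{BKL}, and is a braid version of the Yamamoto--Akhmetiev argument in \cite{Me1}.

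We do not decide whether $p_m$ lifts to an embedding that is not locally flat. Nor do we decide whether all unbranched covers of orientable surfaces lift; the proof of this in \cite[Section 4.4]{Ko} rests on the assertion disproved here.

\section{Background}

\subsection{Braids and permutations}
We write $\sigma_1,\dots,\sigma_{n-1}$ for the Artin generators of $B_n$, and regard $B_{n-1}$ as the subgroup generated by the first $n-2$ of them. We identify the interior of $D^2$ with $\mathbb{C}$.

An $n$-fold branched cover over $S^2$ is determined by its \emph{permutation system} $(\rho_1,\dots,\rho_l)$, the monodromies around the branch points, whose product is trivial. A lift gives braids $\alpha_i$ over the $\rho_i$, again with trivial product. A closed braid in $S^1\times D^2$ is \emph{completely split} if, after an isotopy of the solid torus, its components lie in solid tori $S^1\times D_i$ with the discs $D_i$ disjoint. Let $A_n\subset B_n$ consist of the braids whose closures are completely split and have unknotted components.

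\subsection{Local models near branch points}
A piecewise linear lift is a union of cones near a branch point, and a cone is locally flat when its base is unknotted. This gives the following standard criterion.

\begin{fact}[{\cite[Chapter 16]{Ka}, \cite[Section 2]{FP}}]\label{PL}
For a locally flat piecewise linear lift, every $\alpha_i$ lies in $A_n$. Conversely, if the $\rho_i$ lift to braids in $A_n$ with trivial product, then the cover has a locally flat piecewise linear lift.
\end{fact}

\begin{lem}\label{smooth}
If the $\rho_i$ lift to braids $\alpha_i$ with trivial product, each conjugate to some $(\sigma_1\cdots\sigma_{k-1})^{\pm1}$ with $k\leq n$, then the cover lifts to a smooth braided embedding.
\end{lem}

\begin{proof}
Remove a small disc around each branch point. The $\alpha_i$ define a map from the remaining surface to the space of $n$-point subsets of $\mathbb{C}$, and so a lift over that surface. Over a removed disc, the cover has one component $z\mapsto z^k$ and $n-k$ unramified sheets. Take $s=z$ or $s=\bar z$ on the first, and distinct large constants on the others. With the right choice of sign, the boundary braid of this model is conjugate to $\alpha_i$, so the two lifts can be joined smoothly across a collar.
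\end{proof}

\subsection{Two classical results}
The proof of Theorem~\ref{thmA} uses the following.

\begin{fact}[see \cite{BM}]\label{three}
A $3$-braid whose closure is the unknot is conjugate to $(\sigma_1\sigma_2)^{\pm1}$ or to $\sigma_1\sigma_2^{-1}$.
\end{fact}

\begin{fact}[Gallai, see {\cite[Section 2.3]{GRS}}]\label{gallai}
Given a finite set $K\subset\mathbb{Z}^2$ and a number of colors, there is an $m_0$ such that every coloring of $\mathbb{Z}^2$ with that many colors is constant on some $a+tK$, where $a\in\mathbb{Z}^2$ and $t$ is an integer with $0<t<m_0$.
\end{fact}

\section{Lifting branched coverings over the two-sphere}

\subsection{Lifting permutation systems}
By a \emph{band of level $k$} we mean a braid $\gamma\sigma_{k-1}^{\pm1}\gamma^{-1}$ with $\gamma\in B_{k-1}$. Its permutation is $(a\,k)$ for some $a<k$. Call a product $\sigma_{i_1}\sigma_{i_2}\cdots\sigma_{i_j}$ with $i_1<i_2<\dots<i_j$ \emph{increasing}, allowing the empty product. Let $R_n\subset B_n$ be the set of conjugates of increasing products by elements of $B_{n-1}$, with $R_1=\{1\}$. Then $R_{n-1}\subset R_n$, and the only pure braid in $R_n$ is the identity.

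\begin{lem}\label{step}
For every $\beta\in R_n$ and $a<n$ there is a band $b$ of level $n$ lifting $(a\,n)$ with $\beta b\in R_n$.
\end{lem}

\begin{proof}
Put $\delta_j=\sigma_j\cdots\sigma_{n-1}$, with $\delta_n=1$. We may conjugate by $B_{n-1}$, relabelling $a$ accordingly. So assume $\beta=\beta_0\delta_k$, where $\beta_0\in B_{k-1}$ is increasing.

If $a<k$, we may further assume $a=k-1$. Indeed, $\beta_0$ rotates blocks of consecutive points inside disjoint discs. A conjugation in $B_{k-1}$ moves the block containing $a$ to the last place, and conjugation by a power of that block's rotation makes $a$ its last point. These conjugations fix $\delta_k$ and leave $\beta_0$ increasing.

Let $b_a=\delta_{a+1}^{-1}\delta_a$ and $\gamma=\sigma_a\cdots\sigma_{n-2}$. The braid relations give $\delta_a\gamma=\delta_{a+1}\delta_a$, so $b_a=\gamma\sigma_{n-1}\gamma^{-1}$ is a band of level $n$, and it lifts $(a\,n)$. If $a=k-1$, then $\beta b_a=\beta_0\delta_{k-1}$ is increasing. If $a\geq k$, then $\beta b_a^{-1}$ is $\beta$ with the letter $\sigma_a$ deleted, which is increasing too.
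\end{proof}

\begin{prop}\label{tower}
Any $\rho_1,\dots,\rho_l\in S_n$ have lifts $\alpha_i=b_{i,2}b_{i,3}\cdots b_{i,n}$, where each $b_{i,k}$ is trivial or a band of level $k$, such that $\alpha_1\cdots\alpha_l\in R_n$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Write $\rho_i=\rho_i'\tau_i$, where $\rho_i'\in S_{n-1}$ and $\tau_i$ is trivial or of the form $(a\,n)$. Let $\alpha_i'\in B_{n-1}$ be the lifts of the $\rho_i'$ given by induction, and let $\beta\in R_{n-1}\subset R_n$ be their product. Put $\gamma_i=\alpha'_{i+1}\cdots\alpha'_l$. For any braids $b_i$ we have
$$(\alpha_1'b_1)\cdots(\alpha_l'b_l)=\beta\,(\gamma_1^{-1}b_1\gamma_1)\cdots(\gamma_l^{-1}b_l\gamma_l).$$
Conjugation by $\gamma_i$ permutes the bands of level $n$. So Lemma~\ref{step} lets us choose $b_1,\dots,b_l$ in turn, each trivial or a band of level $n$ lifting $\tau_i$, keeping the partial products on the right in $R_n$. Take $\alpha_i=\alpha_i'b_i$.
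\end{proof}

\subsection{The piecewise linear category}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Take the lifts from Proposition~\ref{tower}. Their product is a pure braid in $R_n$, so it is trivial. If $b_{i,n}=1$, the closure of $\alpha_i$ is that of $b_{i,2}\cdots b_{i,n-1}\in B_{n-1}$ together with a split unknot. Otherwise these two closures are isotopic, by a conjugation and a Markov move. By induction $\alpha_i$ closes to an unlink.

A permutation factors in only one way as $\tau_2\cdots\tau_n$ with each $\tau_k$ trivial or of the form $(a\,k)$, $a<k$. So if $\rho_i$ is a transposition, then $\alpha_i$ is a single band and lies in $A_n$. If $\rho_i$ is an $n$-cycle, the closure has one component and again $\alpha_i\in A_n$. Fact~\ref{PL} gives the last statement.
\end{proof}

For other cycle types, closing to an unlink does not put a braid in $A_n$. This is the gap in the proof of \cite[Proposition 7.4.2]{Ko}.

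\begin{example}\label{gap}
The procedure in \cite[Example 7.4.4]{Ko} lifts $(14)(23)$ to
$$\alpha=\sigma_2^{-1}\cdot\sigma_1^{-1}\sigma_2\sigma_3^{-1}\sigma_2^{-1}\sigma_1,$$
which closes to an unlink. A braid in $A_4$ with this permutation is conjugate to some $\sigma_1^{\pm1}\sigma_3^{\pm1}$. Consider the homomorphism $B_4\rightarrow SL_2(\mathbb{Z})$ given by
\begin{equation}\label{sl2}
\sigma_1,\sigma_3\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\sigma_2\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\end{equation}
The braids $\sigma_1^{\pm1}\sigma_3^{\pm1}$ have trace $2$, while $\alpha$ maps to $\left(\begin{smallmatrix}-1&-4\\0&-1\end{smallmatrix}\right)$. Hence $\alpha\notin A_4$.
\end{example}

\subsection{The smooth category}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Simple covers lift by Theorem~\ref{thmB} and Lemma~\ref{smooth}.

Suppose the cyclic cover has a smooth lift $(p,s)$, and let $g$ generate its deck group. The function $s\circ g-s:M\rightarrow\mathbb{C}$ vanishes exactly at the $n$ ramification points. At such a point $dp=0$, so $ds$ is invertible, and $dg$ is a non-trivial rotation. Thus all $n$ zeros are non-degenerate. Their signs add up to zero, so $n$ is even.

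Conversely let $n$ be even, and put $x=\sigma_1\sigma_3\cdots\sigma_{n-1}$ and $y=\sigma_2\sigma_4\cdots\sigma_{n-2}$. Both $xy$ and $yx$ are conjugate to $\sigma_1\cdots\sigma_{n-1}$, and both $(xy)^{n/2}$ and $(yx)^{n/2}$ equal the Garside half twist \cite[Section 5]{BS}. The braids $xy$ and $(yx)^{-1}=x^{-1}y^{-1}$ lift the same $n$-cycle. So Lemma~\ref{smooth} applies to $n/2$ copies of the first followed by $n/2$ copies of the second.
\end{proof}

\section{Non-liftable branched coverings over the two-sphere}

In this section we prove Theorem~\ref{thmA}. Write $r(x)=\omega x$ and $t_u(x)=x+u$ for the rotation and the translations of $E$, and put
$$F=\{x\in E:\omega x=x\}=\{0,\pm(1-\omega)/3\},\qquad T=\{u\in E:mu=0\}.$$
Let $X\supset T+F$ be the finite set of ramification points of $p_m$. Each has a stabilizer of order three.

\subsection{Separating functions}
A lift of $p_m$ gives a continuous function $s:E\rightarrow\mathbb{C}$ which is \emph{separating}, meaning that $s(gx)\neq s(x)$ whenever $g\in G_m$ and $gx\neq x$. The \emph{local braid} of $s$ at $x\in X$ is the $3$-braid traced by $s(x+z)$, $s(x+\omega z)$, $s(x+\omega^2z)$ as $z$ runs through a third of a small circle about $0$. By Fact~\ref{PL}, the local braids of a locally flat lift close to unknots.

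We say $s$ is \emph{conical} if it is smooth off $X$ and, near each $x\in X$, has the form $s(x+z)=s(x)+|z|\kappa_x(z/|z|)$ with $\kappa_x$ smooth.

\begin{lem}\label{cone}
Any separating function can be replaced by a conical one with the same local braids.
\end{lem}

\begin{proof}
Choose $\epsilon$ so that the closed $\epsilon$-discs about the points of $X$ are disjoint, and so that $s$ maps the discs about distinct points of an orbit into disjoint open round discs. On the disc about $x$, replace $s$ by the cone from $s(x)$ on its boundary values. The result is still separating. Within one disc, differences along an orbit have only been rescaled, and different discs of an orbit still map into disjoint convex sets.

Now approximate the boundary values by smooth ones and cone those instead. Away from the $\epsilon/3$-discs approximate $s$ by a smooth function, and join the two by a partition of unity. The group acts freely on the compact complement of the open $\epsilon/3$-discs, so close enough approximations are separating and have the same local braids.
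\end{proof}

From now on $s$ is separating and conical.

\subsection{Logarithmic forms}
All $1$-forms below are complex valued, smooth and closed on $E\setminus X$. A form has \emph{poles in} $Z\subset X$ if it is $O(1/\dist(\cdot,Z))$; for empty $Z$ this means it is bounded. Its \emph{residue} at a point is its integral over a small positive circle. If $\alpha$ and $\beta$ have poles in disjoint sets $Z$ and $Z'$, then
$$\langle\alpha,\beta\rangle=\int_E\alpha\wedge\beta$$
converges absolutely. Suppose also that $\alpha=d\phi$ with $\phi$ bounded. Then $\phi$ extends to a Lipschitz function near $Z'$, and Stokes' theorem on the complement of small discs about $X$ gives
\begin{equation}\label{stokes}
\langle d\phi,\beta\rangle=-\sum_{z\in Z'}\phi(z)\res_z\beta.
\end{equation}
The circles about other points of $X$ contribute nothing in the limit, since $\phi\beta$ is bounded there.

By a \emph{constant} form we mean a real translation invariant one. A form with real periods and zero residues is the sum of a unique constant form and an exact form. For a constant form $h$, put $h'=r^*h$ and $h''=r^*h'$. Then $h+h'+h''=0$, and
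$$Q(h):=\langle h,h'\rangle=\langle h',h''\rangle=\langle h'',h\rangle$$
is a definite quadratic form in $h$, because $r^*$ acts as a rotation of order three.

Write $\dlog f=df/(2\pi if)$. On putting the terms over a common denominator, one gets Arnold's identity
\begin{equation}\label{arnold}
\dlog f\wedge\dlog g+\dlog g\wedge\dlog(f-g)+\dlog(f-g)\wedge\dlog f=0.
\end{equation}

\subsection{Coloring the torsion points}
For $u\in T$ define
$$D_u(x)=s(u+\omega x)-s(u+x),\qquad\theta_u=\dlog D_u.$$
The function $D_u$ vanishes exactly on $F$. Since $s$ is conical, $\theta_u$ has poles in $F$. In polar coordinates $(\varrho,\vartheta)$ about a point of $F$, it is $d\varrho/(2\pi i\varrho)$ plus a smooth form in $\vartheta$ alone. Its residues $w_u(z)$, $z\in F$, are integers with sum zero.

Let $\bar\theta_u$ be the average of $\theta_u$ under $1,r,r^2$. It has the same residues, since $r$ fixes each point of $F$. So $\theta_u-\bar\theta_u$ is the sum of an exact form and a constant form $h_u$, whose periods lie in $\frac13\mathbb{Z}$.

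\begin{defi}
The \emph{color} of $u\in T$ is the pair $(w_u,h_u)$.
\end{defi}

The next lemma is the only place where local flatness is used.

\begin{lem}\label{colors}
If all local braids of $s$ close to unknots, then $w_u$ takes values in $\{0,\pm1\}$ and $|3Q(h_u)|\in\{1,3\}$. In particular $h_u\neq0$, and the colors lie in a finite set which does not depend on $m$ or $s$.
\end{lem}

\begin{proof}
Over $E\setminus F$ the three numbers $s_j=s(u+\omega^jx)$ are distinct. Around $z\in F$ they trace the cube of the local braid at $u+z$, and $w_u(z)$ is the linking number of two strands of this pure braid. By Fact~\ref{three}, the cube is conjugate to one of
$$(\sigma_1\sigma_2)^{\pm3},\qquad(\sigma_1\sigma_2^{-1})^3=\sigma_1^2\sigma_2^2\sigma_1^{-2}\sigma_2^{-2}.$$
(Both sides of the last equation have exponent sum zero and map to $\left(\begin{smallmatrix}13&8\\8&5\end{smallmatrix}\right)$ under \eqref{sl2}, and these data determine a $3$-braid.) In the first case the cube is central and $w_u(z)=\pm1$. In the second, $w_u(z)=0$. As the three values of $w_u$ add up to zero, the second case occurs once or three times.

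Consider the map
$$\lambda=\frac{s_2-s_0}{s_1-s_0}:E\setminus F\longrightarrow\mathbb{C}\setminus\{0,1\}.$$
This ratio identifies $\Pi=\pi_1(\mathbb{C}\setminus\{0,1\})$ with the quotient of the pure braid group on three strands by its center, which is free on $\sigma_1^2$ and $\sigma_2^2$. The group $[\Pi,\Pi]/[\Pi,[\Pi,\Pi]]$ is infinite cyclic. In it, the commutator of two elements of $\Pi$ equals the determinant of their classes in $H_1(\Pi)=\mathbb{Z}^2$. Thus a loop around $z\in F$ maps to $0$ in the first case and to $\pm1$ in the second.

In $\pi_1(E\setminus F)$, a product of three such loops is the commutator of two loops $\mu,\nu$ forming a basis of $H_1(E)$. Hence the determinant of $\lambda_*\mu$ and $\lambda_*\nu$ is $\pm1$ or $\pm3$.

On the other hand, $\lambda=-(D_u\circ r^2)/D_u$ and $\lambda-1=(D_u\circ r)/D_u$. With $h=h_u$, the winding numbers of $\lambda$ about $0$ and $1$ are therefore the periods of $h''-h$ and $h'-h$. So up to sign the determinant is $\langle h''-h,h'-h\rangle=-3Q(h)$. Finally, $h$ lies in a fixed lattice and $Q$ is definite, which leaves finitely many possibilities.
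\end{proof}

\subsection{Hexagons of one color}

\begin{prop}\label{hexagon}
Let $q\in T$ and $c\in T\setminus F$. If $q$ and the points $q\pm c$, $q\pm\omega c$, $q\pm\omega^2c$ all have the color $(w,h)$, then $h=0$.
\end{prop}

\begin{proof}
Replacing $s$ by $s\circ t_q$, we may assume $q=0$. Below, $v$ runs over the six multiples of $c$ by sixth roots of unity, counted with multiplicity. None of them lies in $F$.

Let $\iota=\bar\theta_0$. If $u$ is $0$ or one of the $v$, then $\bar\theta_u-\iota$ has zero residues. It is invariant under $r$, so its constant part vanishes. Hence
$$\theta_u=\iota+h+df_u,$$
where $df_u$ has poles in $F$. The function $f_u$ is bounded. Indeed, near a point of $F$ the radial terms of $\theta_u$ and $\iota$ cancel, leaving a form in $\vartheta$ with integral zero, and elsewhere $df_u$ is bounded.

For $u\in T$ let $\iota_u=t_{-u}^*\iota$, which has poles in $u+F$. For a function $\phi$ put
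$$\phi[u]=\sum_{z\in F}w(z)\,\phi(u+z).$$
This is unchanged by adding a constant to $\phi$. Since $r$ fixes $F$ pointwise, $(\phi\circ r)[u]=\phi[\omega u]$. If $\phi$ is bounded and $d\phi$ has its poles off $u+F$, then \eqref{stokes} reads
\begin{equation}\label{eval}
\langle\iota_u,d\phi\rangle=-\langle d\phi,\iota_u\rangle=\phi[u].
\end{equation}

Fix $v$ and put $e=(\omega^2-\omega)v$, a non-zero element of $T$. For $j\in\mathbb{Z}/3$ consider the forms
$$a_j=\dlog\big(s(x+e)-s(\omega^jx)\big),\qquad b_j=\dlog\big(s(\omega^{j+1}x)-s(\omega^jx)\big)=(r^j)^*\theta_0.$$
Direct substitution gives
$$s(x+e)-s(\omega x)=-D_{\omega^2v}(x-\omega v),\qquad s(x+e)-s(\omega^2x)=D_{-\omega v}(\omega^2x+\omega v),$$
while $s(x+e)-s(x)$ never vanishes. So for some constant form $k_v$ and bounded function $g_v$,
\begin{align*}
a_0&=k_v+dg_v&&\text{has no poles},\\
a_1&=\iota_{\omega v}+h+d\big(f_{\omega^2v}(x-\omega v)\big)&&\text{has poles in }\omega v+F,\\
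a_2&=\iota_{-\omega^2v}+h''+d\big(f_{-\omega v}(\omega^2x+\omega v)\big)&&\text{has poles in }-\omega^2v+F,\\
b_{j-1}-b_j&=(r^{j-1})^*(h+df_0)-(r^j)^*(h+df_0)&&\text{has poles in }F.
\end{align*}
The three sets of poles are disjoint, because $v\notin F$ and $\omega v+\omega^2v=-v$.

By \eqref{arnold} we have $a_j\wedge a_{j+1}+a_{j+1}\wedge b_j+b_j\wedge a_j=0$. Summing over $j$ and integrating,
\begin{equation}\label{sum}
\langle a_0,a_1\rangle+\langle a_1,a_2\rangle+\langle a_2,a_0\rangle+\langle a_0,b_2-b_0\rangle+\langle a_1,b_0-b_1\rangle+\langle a_2,b_1-b_2\rangle=0.
\end{equation}
We expand \eqref{sum} and add over the six values of $v$. Each form is a sum of at most three pieces: a translate of $\iota$, a constant form and an exact form. We take the possible pairs of pieces in turn.

\begin{enumerate}
\item \emph{An exact form with an exact or constant form.} These terms vanish by \eqref{stokes}.

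\item \emph{A translate of $\iota$ with a constant form $k$.} These vanish too. By invariance under translations and under $r$,
$$\langle\iota_u,k\rangle=\langle\iota,k\rangle=\tfrac13\langle\iota,k+k'+k''\rangle=0.$$

\item \emph{Two translates of $\iota$.} The only term is $\langle\iota_{\omega v},\iota_{-\omega^2v}\rangle=\langle\iota,\iota_v\rangle$. Since $\langle\iota,\iota_{-v}\rangle=\langle\iota_v,\iota\rangle=-\langle\iota,\iota_v\rangle$, the terms for $v$ and $-v$ cancel.

\item \emph{A translate of $\iota$ with an exact form.} By \eqref{eval} these terms add up to
\begin{align*}
&\big(g_v[-\omega^2v]-g_v[\omega v]\big)+\big(f_{-\omega v}[-\omega^2v]-f_{\omega^2v}[v]\big)\\
&\qquad+\big(f_0[\omega v]-f_0[\omega^2v]+f_0[-v]-f_0[-\omega v]\big).
\end{align*}
The form $a_0$ for $-v$ is the pullback by $t_{-e}$ of the one for $v$, so $g_{-v}(x)=g_v(x-e)$ up to a constant. Thus $g_{-v}[\omega^2v]=g_v[\omega v]$ and $g_{-v}[-\omega v]=g_v[-\omega^2v]$, and the first bracket changes sign when $v$ does. The two terms of the second bracket are $f_u[\omega u]$ for $u=-\omega v$ and for $u=\omega^2v$, and each of these points runs over the hexagon as $v$ does. Likewise each argument of $f_0$ in the third bracket runs over the hexagon. So all three brackets sum to zero.

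\item \emph{Two constant forms.} These terms add up to
$$\langle k_v,h\rangle+\langle h,h''\rangle+\langle h'',k_v\rangle+\langle k_v,h''-h\rangle+\langle h,h-h'\rangle+\langle h'',h'-h''\rangle=-3Q(h).$$
\end{enumerate}

Therefore $-18\,Q(h)=0$, and so $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Apply Fact~\ref{gallai} to $K=\{0,\pm1,\pm\omega,\pm\omega^2\}\subset\mathbb{Z}[\omega]\cong\mathbb{Z}^2$ and to the finite set of colors in Lemma~\ref{colors}. This gives a number $m_0$.

Suppose $m\geq m_0$ and $p_m$ has a locally flat piecewise linear lift. By Fact~\ref{PL} and Lemma~\ref{cone}, there is a conical separating function whose local braids close to unknots. Give each $a\in\mathbb{Z}[\omega]$ the color of $a/m\in T$. Some set $a+tK$ with $0<t<m$ then has a single color $(w,h)$. The point $c=t/m$ is not in $F$, since $(1-\omega)t/m\notin\mathbb{Z}[\omega]$. Proposition~\ref{hexagon} with $q=a/m$ gives $h=0$, which contradicts Lemma~\ref{colors}.
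\end{proof}

\begin{remark}
The cover $p_m$ is the unbranched cover $E\rightarrow E/T$ of a torus followed by a three fold cover of $S^2$. The first lifts by \cite{Pe} and the second by Theorem~\ref{thmB}. So liftability is not preserved under composition of branched covers, contrary to \cite[Proposition 3.5.1]{Ko}. The construction there needs the $D^2$ direction to be normal to the embedded surface, and this fails at ramification points.
\end{remark}

The value of $m_0$ supplied by Gallai's theorem is very large, and the argument says nothing about small degrees.

\begin{question}
What is the least degree of a branched cover over $S^2$ with no locally flat piecewise linear lift?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ar} V. I. Arnold, \emph{The cohomology ring of the colored braid group}, Mat. Zametki \textbf{5} (1969), 227--231.

\bibitem{BKL} J. S. Birman, K. H. Ko and S. J. Lee, \emph{A new approach to the word and conjugacy problems in the braid groups}, Adv. Math. \textbf{139} (1998), 322--353.

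\bibitem{BM} J. S. Birman and W. W. Menasco, \emph{Studying links via closed braids III: Classifying links which are closed $3$-braids}, Pacific J. Math. \textbf{161} (1993), 25--113.

\bibitem{BS} E. Brieskorn and K. Saito, \emph{Artin-Gruppen und Coxeter-Gruppen}, Invent. Math. \textbf{17} (1972), 245--271.

\bibitem{CK} J. S. Carter and S. Kamada, \emph{Braids and branched coverings of dimension three}, RIMS K\^oky\^uroku \textbf{1812} (2012).

\bibitem{FP} L. Funar and P. G. Pagotto, \emph{Braided surfaces and their characteristic maps}, arXiv:2004.09174.

\bibitem{GRS} R. L. Graham, B. L. Rothschild and J. H. Spencer, \emph{Ramsey Theory}, second edition, Wiley, 1990.

\bibitem{Ha} V. L. Hansen, \emph{Coverings defined by Weierstrass polynomials}, J. Reine Angew. Math. \textbf{314} (1980), 29--39.

\bibitem{Ka} S. Kamada, \emph{Braid and Knot Theory in Dimension Four}, Math. Surveys Monogr. \textbf{95}, Amer. Math. Soc., 2002.

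\bibitem{Ko} S. Kolay, \emph{Lifting branched covers to braided embeddings}, arXiv:2104.03885.

\bibitem{Me1} S. A. Melikhov, \emph{Sphere eversions and realization of mappings}, arXiv:math/0305158.

\bibitem{Me2} S. A. Melikhov, \emph{Transverse fundamental group and projected embeddings}, arXiv:1505.00505.

\bibitem{Pe} P. Petersen, \emph{Fatness of covers}, J. Reine Angew. Math. \textbf{403} (1990), 154--165.

\end{thebibliography}

\end{document}
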